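\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fI}{\mathfrak I}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Process-level large deviations on percolation clusters]{Process-level quenched large deviations for random walks on percolation clusters with linear chemical distance}
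\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quenched large deviation principle at the process level (level 3) for simple random walk on the infinite cluster of a stationary ergodic percolation on $\Z^d$, $d\ge2$. The only further hypothesis is that the chemical distance from the origin grows at most linearly, almost surely. The rate function equals the specific relative entropy on the weak closure of the absolutely continuous invariant measures, and is infinite elsewhere. By contraction we obtain the level-2 theorem of Berger, Mukherjee and Okamura without the FKG inequality, without directional ergodicity and without any tail estimate. The growth condition is optimal: if it is relaxed by any unbounded factor, even the large deviation principle for the velocity can fail.

The proof rests on a criterion that holds in every single configuration. The process-level principle holds if and only if the set of empirical processes of open paths of length $n$ converges as $n\to\infty$.
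\end{abstract}

\maketitle

\section{Motivation and introduction}

Quenched large deviations describe the atypical behaviour of a random walk in one fixed, typical environment. They are studied at three levels. Level 1 concerns the velocity. Level 2 concerns the empirical measure of the environment seen from the walk, together with the next step. Level 3, the process level, records the environment together with all future steps, and implies the other two.

For elliptic random walks in random environment, level-1 principles were obtained through subadditivity by Zerner \cite{Z98} and Varadhan \cite{V03}. The homogenization method of Kosygina, Rezakhanlou and Varadhan \cite{KRV06} then led to variational formulas at level 1 (Rosenbluth \cite{R06}), level 2 (Yilmaz \cite{Y09}) and level 3 (Rassoul-Agha and Sepp\"al\"ainen \cite{RS11}, and with Yilmaz \cite{RSY13}). These works need the logarithms of the transition probabilities to be integrable, and \cite{RSY13} names the percolation cluster as a case left out. At levels 2 and 3 their rate function is the lower semicontinuous regularization of an entropy that has been set to $+\infty$ on singular measures. The difficulty of analysing this regularization is stressed in \cite{RSY17}.

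On percolation clusters, level-1 results are due to Kubota \cite{K12}, Mourrat \cite{M12} and, for correlated models, Okamura \cite{O13}. The strongest result known to us is the level-2 principle of Berger, Mukherjee and Okamura \cite[Theorem 2.1]{BMO}, whose rate function is again a regularization. It has five assumptions: (1) uniqueness of the infinite cluster; (2) ergodicity under each nonzero translation; (3) a superpolynomial tail bound for the chemical distance; (4) an exponential tail bound for the chemical distance to the first cluster point on a coordinate axis; (5) the FKG inequality. The recent continuum theory of Bazaes, Mielke and Mukherjee \cite{BMM} keeps hypotheses of the same kind.

The present article improves the theorem of \cite{BMO} in three respects. We prove the principle at level 3, which to our knowledge is new even for Bernoulli percolation. We evaluate the regularization, and show that it takes only the values ``entropy'' and $+\infty$. Finally, we replace the five assumptions by ergodicity and one qualitative growth condition, which we show to be optimal.

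\subsection{The environments and the random walk}\label{sec-setting}

Fix $d\ge2$. Let $|\cdot|$ denote the supremum norm, let $\Lambda_r=\{x\in\Z^d:|x|\le r\}$, and let $\cU=\{\pm e_1,\dots,\pm e_d\}$.

Let $\Omega$ be a compact metric space on which $\Z^d$ acts by homeomorphisms $\tau_x$. We are given a nonempty closed set $\Omega_0\subset\Omega$, a constant $\kappa>0$ and a continuous function $\pi:\Omega_0\times\cU\to\{0\}\cup[\kappa,1]$ such that
\[
\sum_{e\in\cU}\pi(\omega,e)=1,\qquad\text{and}\qquad \tau_e\omega\in\Omega_0\ \text{ whenever }\pi(\omega,e)>0 .
\]
Put $\cC=\cC(\omega)=\{x:\tau_x\omega\in\Omega_0\}$. For $\omega\in\Omega_0$, the walk $(X_n)$ starts at $0$ and jumps from $x$ to $x+e$ with probability $\pi(\tau_x\omega,e)$. A step from a site of $\cC$ is \emph{open} if this probability is positive, and a path is open if all its steps are. The \emph{chemical distance} $D(x,y)\in[0,\infty]$ is the least length of an open path from $x$ to $y$.

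The main example is the \emph{simple random walk on percolation clusters}. Here $\Omega$ is the space of bond or site configurations, $\pi(\omega,\cdot)$ is uniform on the open edges at the origin, and $\kappa=1/(2d)$. The set $\Omega_0$ is the event that the origin lies in an infinite cluster. It is closed, being the intersection of the local events that $0$ is connected to the complement of $\Lambda_n$. Thus $\cC$ is the union of the infinite clusters. The setting also contains biased walks on clusters, conductances in $\{0\}\cup[a,b]$ with $a>0$, and uniformly elliptic nearest-neighbour walks in random environment.

\subsection{The assumptions and the percolation models covered}

Let $\P$ be a probability measure on $\Omega$. We use two assumptions.

\smallskip
\noindent\textbf{Assumption (E).} $\P$ is invariant and ergodic under the group $(\tau_x)_{x\in\Z^d}$, and $\P(\Omega_0)>0$. We write $\P_0=\P(\,\cdot\,|\,\Omega_0)$.

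\smallskip
\noindent\textbf{Assumption (L).} For $\P_0$-almost every $\omega$,
\[
\sup_{x\in\cC\setminus\{0\}}\frac{D(0,x)+D(x,0)}{|x|}<\infty .
\]

The supremum may depend on $\omega$, and nothing is assumed about its tail. For percolation $D$ is symmetric, and (L) forces the infinite cluster to be unique. A weak tail estimate is enough to verify (L).

\begin{prop}\label{prop-tail}
A bond or site percolation satisfying {\rm(E)} also satisfies {\rm(L)} if, for some $\rho<\infty$,
\begin{equation}\label{tail}
\sum_{x\neq0}\frac1{|x|}\,\P\big(0,x\in\cC,\ D(0,x)>\rho|x|\big)<\infty .
\end{equation}
In particular, it suffices that these probabilities be $O(|x|^{1-d}(\log|x|)^{-1-\eps})$ for some $\eps>0$.
\end{prop}

Assumption 3 of \cite{BMO} bounds the same probabilities by $c\exp\{-c'(\log|x|)^{1+c''}\}$, so it implies \eqref{tail}. Our results therefore apply to every model satisfying the hypotheses of \cite{BMO}. By \cite[Lemma 4.2]{BMO}, which builds on \cite{AP96,DRS14}, they apply to supercritical Bernoulli percolation, to the random-cluster model above its slab threshold, to random interlacements, and to the vacant set of interlacements and the level sets of the Gaussian free field in the regimes of \cite{DRS14}.

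\begin{remark}
Removing Assumption 4 of \cite{BMO} matters for one of these models. Let $\mathcal I^u$ be the interlacement set in $d=3$, and let $k=\min\{j\ge1:je_1\in\mathcal I^u\}$. Stationarity and telescoping give
\[
\sum_{n\ge m}\P(0\in\mathcal I^u,\ k>n)=\P\big(\mathcal I^u\cap\{e_1,\dots,me_1\}=\emptyset\big)=e^{-u\,\mathrm{cap}\{e_1,\dots,me_1\}} .
\]
This capacity is $O(m/\log m)$. Hence $D(0,ke_1)\ge k$ has no exponential tail, and that assumption fails. On the other hand, \v{C}ern\'y and Popov \cite[Theorem 1.3]{CP12} proved that $\P_0(D(0,x)>Cn\text{ for some }x\in\mathcal I^u\cap\Lambda_n)\le C'e^{-n^\delta}$ for some $\delta>0$. This gives (L) by the Borel--Cantelli lemma.
\end{remark}

\section{Main results}

Section \ref{sec-env} introduces the empirical process and the entropy. The theorems are stated in Section \ref{sec-thms}, and Section \ref{sec-compare} compares their proofs with earlier ones.

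\subsection{The environment process and its entropy}\label{sec-env}

Let $\cX$ be the set of $\xi=(\omega,z_1,z_2,\dots)\in\Omega_0\times\cU^\N$ for which the path $x_0=0$, $x_k=z_1+\dots+z_k$ is open in $\omega$. Since $\pi$ is continuous and omits the values in $(0,\kappa)$, openness of a given finite path is an open and closed condition on $\omega\in\Omega_0$. Thus $\cX$ is compact. The shift
\[
S(\omega,z_1,z_2,\dots)=(\tau_{z_1}\omega,z_2,z_3,\dots)
\]
maps $\cX$ continuously into itself. We regard the quenched law $P^\omega$ of the walk as a measure on $\cX$ with first coordinate $\omega$, and write $E^\omega$ for its expectation. The \emph{empirical process} is
\[
\fR_n(\xi)=\frac1n\sum_{k=0}^{n-1}\delta_{S^k\xi}\in\cM_1(\cX).
\]

Let $\cF_N$ be the space of continuous functions on $\cX$ that depend only on $(\omega,z_1,\dots,z_N)$. By the Stone--Weierstrass theorem we can fix a sequence $(F_i)_{i\ge1}$ in $\bigcup_N\cF_N$ that is dense in the unit ball of $C(\cX)$. The weak topology of the compact space $\cM_1(\cX)$ is metrized by $\|\mu-\nu\|=\sum_i2^{-i}|\la F_i,\mu-\nu\ra|$.

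For $\mu\in\cM_1(\cX)$, let $\mu_\Omega$ be the law of $\omega$, and let $\mu^\omega_N$ be the conditional law of the first $N$ steps given $\omega$. Define $P^\omega_N$ likewise. With $H(\cdot|\cdot)$ denoting relative entropy, put
\[
H_N(\mu)=\int H(\mu_N^\omega\,|\,P_N^\omega)\,\mu_\Omega(d\omega).
\]
For $S$-invariant $\mu$, the \emph{specific relative entropy} is
\[
h(\mu)=\lim_{N\to\infty}\frac{H_N(\mu)}N\in[0,\log(1/\kappa)] .
\]
The limit exists by Lemma \ref{lem-entropy}. This is the entropy used in \cite{RS11}. Finally, let
\[
\cA=\{\mu\in\cM_1(\cX):\ \mu\text{ is $S$-invariant and }\mu_\Omega\ll\P_0\},\qquad \cK=\text{the weak closure of }\cA .
\]
Both sets are convex. They depend on $\pi$ only through the set of open steps.

\subsection{The quenched large deviation principles}\label{sec-thms}

All large deviation principles (LDP) below have speed $n$ and a lower semicontinuous rate function.

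\begin{theorem}[Quenched LDP for the empirical process]\label{thm-main}
Assume {\rm(E)} and {\rm(L)}. For $\P_0$-almost every $\omega$, the laws of $\fR_n$ under $P^\omega$ satisfy the LDP on $\cM_1(\cX)$ with the convex rate function
\[
I(\mu)=\begin{cases}h(\mu)&\text{if }\mu\in\cK,\\ +\infty&\text{otherwise.}\end{cases}
\]
Moreover, every $\mu\in\cK$ is the limit of a sequence $\mu_j\in\cA$ with $h(\mu_j)\to h(\mu)$.
\end{theorem}

The last statement says that $I$ is the lower semicontinuous regularization of the function equal to $h$ on $\cA$ and to $+\infty$ elsewhere. For uniformly elliptic nearest-neighbour walks, where (L) is trivial, the theorem therefore evaluates the rate function of \cite{RS11}. That paper shows that the rate equals $h$ on $\cA$ and at some singular measures, and exceeds $h$ at others. We find that it is infinite wherever it exceeds $h$.

Theorem \ref{thm-main} combines a deterministic statement with a geometric one. For $\omega\in\Omega_0$ let
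\[
\cK_n(\omega)=\{\fR_n(\xi):\ \xi\in\cX\text{ has environment }\omega\}
\]
be the set of empirical processes that open paths from the origin can produce. Put
\begin{align*}
\cK^-(\omega)&=\{\mu:\ \limsup_n\dist(\mu,\cK_n(\omega))=0\},\\
\cK^+(\omega)&=\{\mu:\ \liminf_n\dist(\mu,\cK_n(\omega))=0\}.
\end{align*}
These sets are closed, and $\cK^-(\omega)\subset\cK^+(\omega)$. Their elements are $S$-invariant, since $\la F\circ S-F,\fR_n\ra=O(1/n)$ for bounded $F$.

\begin{theorem}[Criterion in a fixed environment]\label{thm-det}
For every $\omega\in\Omega_0$, every open set $G\subset\cM_1(\cX)$ and every closed set $C\subset\cM_1(\cX)$,
\begin{align}
\liminf_{n\to\infty}\frac1n\log P^\omega(\fR_n\in G)&\ge-\inf_{G\cap\cK^-(\omega)}h,\label{lb}\\
\limsup_{n\to\infty}\frac1n\log P^\omega(\fR_n\in C)&\le-\inf_{C\cap\cK^+(\omega)}h.\label{ub}
\end{align}
The laws of $\fR_n$ under $P^\omega$ satisfy an LDP if and only if $\cK^-(\omega)=\cK^+(\omega)$.
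\end{theorem}

\begin{theorem}[Attainable empirical processes]\label{thm-set}
Assume {\rm(E)} and {\rm(L)}. Then $\cK^-(\omega)=\cK^+(\omega)=\cK$ for $\P_0$-almost every $\omega$.
\end{theorem}

To state the consequences at lower levels, let $\Pi\mu$ be the law of $(\omega,z_1)$ under $\mu$. Then $\mathfrak L_n=\Pi\fR_n$ is the pair empirical measure. We recall the functional $\fI$ of \cite{BMO}. Let $\cM_1^\star$ be the set of $\nu\in\cM_1(\Omega_0\times\cU)$ with two properties. First, $\omega$ and $\tau_e\omega$ have the same law under $\nu$, and this law is absolutely continuous with respect to $\P_0$. Second, $\P_0$-almost surely, $\nu(e|\omega)>0$ exactly for the open steps $e$. Then
\[
\fI(\nu)=\int\log\frac{\nu(e|\omega)}{\pi(\omega,e)}\,\nu(d\omega,de)\quad\text{for }\nu\in\cM_1^\star,
\]
and $\fI=+\infty$ elsewhere. Its double Fenchel--Legendre transform is denoted by $\fI^{\star\star}$.

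\begin{cor}[Free energy, level 2 and level 1]\label{cor-levels}
Assume {\rm(E)} and {\rm(L)}. For $\P_0$-almost every $\omega$ the following hold.
\begin{enumerate}
\item[(a)] For every $F\in C(\cX)$,
\[
\lim_{n\to\infty}\frac1n\log E^\omega\big[e^{n\la F,\fR_n\ra}\big]=\max_{\mu\in\cK}\{\la F,\mu\ra-h(\mu)\}=\sup_{\mu\in\cA}\{\la F,\mu\ra-h(\mu)\}.
\]
\item[(b)] $\mathfrak L_n$ satisfies the LDP with rate $I_2(\nu)=\inf\{h(\mu):\mu\in\cK,\ \Pi\mu=\nu\}$. For the simple random walk on percolation clusters, $I_2=\fI^{\star\star}$.
\item[(c)] $X_n/n$ satisfies the LDP with rate $J(v)=\inf\{h(\mu):\mu\in\cK,\ \int z_1\,d\mu=v\}$.
\end{enumerate}
\end{cor}

Part (b) contains \cite[Theorem 2.1]{BMO}. Our last result shows that neither the linear growth in (L) nor, for $d\ge3$, the exponent $d-1$ in Proposition \ref{prop-tail} can be improved.

\begin{theorem}[Optimality]\label{thm-sharp}
Let $d\ge2$, and let $\psi:[1,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a bond percolation satisfying {\rm(E)}, whose open edges almost surely connect all of $\Z^d$, such that:
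\begin{enumerate}
\item[(a)] almost surely, $\sup_{x\ne0}D(0,x)/(|x|\psi(|x|))<\infty$;
\item[(b)] if $d\ge3$, then for some $\rho<\infty$ and all $x\ne0$, $\P(D(0,x)>\rho|x|)\le|x|^{1-d}$;
\item[(c)] for almost every $\omega$, the velocity $X_n/n$ of the simple random walk satisfies no LDP under $P^\omega$. Consequently, neither does $\mathfrak L_n$ or $\fR_n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Assumption (L) is optimal as a growth condition. We do not claim that it is necessary for each individual model; the necessary and sufficient condition is the one in Theorem \ref{thm-det}. We also do not treat positive transition probabilities that are arbitrarily small, which \cite{RS11,RSY13} allow.
\end{remark}

\subsection{Earlier proof techniques and comparison with our method}\label{sec-compare}

In \cite{Y09,RS11,BMO} the lower bound comes from tilting the walk to an ergodic chain with an absolutely continuous invariant law. The upper bound comes from a corrector of sublinear growth, and a min--max argument matches the two. In \cite{BMO}, Assumptions 4 and 5 are used to construct the corrector and to control its growth. We use no corrector and no min--max theorem.

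\smallskip
\noindent\emph{Lower bound.} Suppose that one open path has empirical process close to $\mu$. We cut it into blocks, and let the walk replace each block by any path with the same endpoints and nearly the same statistics. This costs $h(\mu)$ per step, whether or not $\mu$ is singular. The estimate is a version of the method of types \cite[Chapter 2]{DZ98}. A rate function of the same shape, namely an entropy on the attainable limits and $+\infty$ elsewhere, was found by Birkner \cite{Bi08} for words cut out of a fixed sequence of letters.

\smallskip
\noindent\emph{Upper bound.} This is the argument of Donsker and Varadhan \cite{DV83}, restricted to the attainable measures.

\smallskip
\noindent\emph{Equivalence of bounds.} What remains is a zero-temperature problem, in which no entropy appears. Deterministic sets of limits of empirical measures along paths were studied for i.i.d.\ weights by Bates \cite{Ba20} and Gatea \cite{Ga22}. Formulas for last-passage constants as suprema over absolutely continuous invariant measures appear in Georgiou, Rassoul-Agha and Sepp\"al\"ainen \cite{GRS16}. Applying Kingman's theorem to an induced shift is a standard device on percolation clusters; see Garet and Marchand \cite{GM04}. We induce on the event that the supremum in (L) is at most $K$. This makes the relevant distances integrable without any tail estimate.

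\smallskip
These three steps occupy Sections \ref{sec-lb}, \ref{sec-ub} and \ref{sec-eq}. Section \ref{sec-final} contains the remaining proofs. The ergodic theorems of Birkhoff and Kingman, the multiparameter ergodic theorem and Kac's lemma can be found in \cite{Kr85}.

\section{Lower bound of Theorem \ref{thm-det}}\label{sec-lb}

\subsection{Path sums and entropy}

Let $F\in\cF_\ell$, with $\ell\ge1$, be real or vector valued with $|F|\le1$. For an open path $\gamma=(x_0,\dots,x_m)$ with steps $z_1,\dots,z_m$, put
\[
F[\gamma]=\sum_{k=0}^{m-\ell}F(\tau_{x_k}\omega,z_{k+1},\dots,z_{k+\ell}),
\]
an empty sum being zero. Write $\gamma\gamma'$ for concatenation. Counting terms gives
\begin{equation}\label{sums}
|F[\gamma]|\le m,\qquad\big|F[\gamma\gamma']-F[\gamma]-F[\gamma']\big|\le\ell,\qquad\Big|\sum_{k<m}F(S^k\xi)-F[\gamma]\Big|\le\ell,
\end{equation}
where in the last inequality $\gamma$ consists of the first $m$ steps of $\xi$.

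Every finite open path extends to an infinite one. Applying \eqref{sums} to each $F_i$, we see that the following hold up to an error in $\|\cdot\|$ that vanishes uniformly as $n\to\infty$. The measure $\fR_n(\xi)$ is determined by $\omega$ and the first $n$ steps. For a concatenation of at most three paths of total length $n$, it is the length-weighted average of the empirical processes of the pieces.

Let $\Phi_N$ be the set of $\phi\in\cF_N$ such that $E^\omega e^\phi\le1$ for all $\omega\in\Omega_0$. The next lemma is standard.

\begin{lemma}\label{lem-entropy}
For all $\mu\in\cM_1(\cX)$ we have $0\le H_N(\mu)\le N\log(1/\kappa)$ and
\begin{equation}\label{var}
H_N(\mu)=\sup_{\phi\in\Phi_N}\la\phi,\mu\ra,\qquad H_{r+m}(\mu)\ge H_r(\mu)+H_m(\mu\circ S^{-r}).
\end{equation}
Hence $H_N$ is convex and lower semicontinuous in $\mu$, and nondecreasing in $N$. On invariant measures, $h$ exists, equals $\sup_NH_N/N$, and is convex and lower semicontinuous.
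\end{lemma}

\begin{proof}
The upper bound holds because an open path of length $N$ has probability at least $\kappa^N$. The entropy inequality
\begin{equation}\label{entineq}
\int g\,d\alpha\le H(\alpha|\beta)+\log\int e^g\,d\beta,
\end{equation}
applied for each $\omega$, gives $\la\phi,\mu\ra\le H_N(\mu)$ for $\phi\in\Phi_N$.

Conversely, $H_N(\mu)$ is the relative entropy of $\mu_\Omega\otimes\mu_N^\omega$ with respect to $\mu_\Omega\otimes P_N^\omega$. The Donsker--Varadhan variational formula and Jensen's inequality give
\[
H_N(\mu)=\sup_{g\in\cF_N}\Big\{\la g,\mu\ra-\log\int E^\omega e^g\,\mu_\Omega(d\omega)\Big\}\le\sup_{g\in\cF_N}\la g-\log E^\omega e^g,\mu\ra ,
\]
and $g-\log E^\omega e^g\in\Phi_N$. This proves the identity in \eqref{var}. If $\phi\in\Phi_r$ and $\phi'\in\Phi_m$, then $\phi+\phi'\circ S^r\in\Phi_{r+m}$ by the Markov property. This proves the inequality. The claims about $h$ follow from Fekete's lemma.
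\end{proof}

\subsection{The cost of imitating a block}

Fix $F=(F_1,\dots,F_m)$, an integer $\ell$ with $F\in\cF_\ell$, and $\delta>0$. Call two open paths $\gamma,\gamma'$ of length $N$ \emph{similar} if they have the same starting point, the same endpoint, and $|F[\gamma]-F[\gamma']|<\delta N$. For $\xi\in\cX$ with environment $\omega$, define
\[
V_N(\xi)=-\log P^\omega\big(\text{the first $N$ steps of the walk are similar to those of }\xi\big).
\]
By \eqref{sums}, if $N>2\ell/\delta$ and $\xi,\xi'$ have the same environment and similar first $N$ steps, then
\begin{equation}\label{block}
\Big|\sum_{k<N}F(S^k\xi)-\sum_{k<N}F(S^k\xi')\Big|<2\delta N .
\end{equation}

\begin{lemma}\label{lem-V}
The function $V_N$ is bounded and upper semicontinuous on $\cX$. For every invariant $\mu$,
\[
\la V_N,\mu\ra\le Nh(\mu)+\log M_N,\qquad\text{where }M_N=(2N+1)^d(2/\delta+1)^m .
\]
\end{lemma}

\begin{proof}
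A path is similar to itself, so $0\le V_N\le N\log(1/\kappa)$. For a fixed word $w\in\cU^N$, the set of $\xi$ such that $w$ is open and similar to the first $N$ steps of $\xi$ is open in $\cX$. The probability of $w$ is continuous in $\omega$. Summing over $w$ shows that $e^{-V_N}$ is lower semicontinuous.

Fix $\omega$, and cover $[-N,N]^m$ by at most $(2/\delta+1)^m$ disjoint half-open cubes of side $\delta N$. Classify the open paths $\gamma$ of length $N$ from the origin by their endpoint and by the cube containing $F[\gamma]$. There are at most $M_N$ classes, and paths in one class are similar. On a nonempty class $c$ we thus have $e^{V_N}\le1/P^\omega(c)$, whence $E^\omega e^{V_N}\le M_N$. Apply \eqref{entineq} with $\alpha=\mu_N^\omega$ and $\beta=P_N^\omega$, integrate over $\omega$, and use $H_N\le Nh$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{lemma}[The lower bound]\label{lem-lb}
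Inequality \eqref{lb} holds for every $\omega\in\Omega_0$.
\end{lemma}

\begin{proof}
Let $\mu\in G\cap\cK^-(\omega)$, and choose $\xi_n\in\cX$ with environment $\omega$ such that $\fR_n(\xi_n)\to\mu$. Choose $F=(F_1,\dots,F_m)$ and $\delta$ so that
\begin{equation}\label{nbhd}
\{\nu:\ |\la F,\nu-\mu\ra|<3\delta\}\subset G,
\end{equation}
and fix $N>2\ell/\delta$.

For $n>N$ and $0\le r<N$, let $E_{n,r}$ be the following event. The walk makes the same first $r$ steps as $\xi_n$. Moreover, for each $0\le k<n$ with $k\equiv r\pmod N$, its piece between times $k$ and $k+N$ is similar to the corresponding piece of $\xi_n$. Similar pieces have the same endpoints, so the Markov property gives
\[
P^\omega(E_{n,r})\ge\kappa^N\exp\Big\{-\sum_{k<n,\ k\equiv r}V_N(S^k\xi_n)\Big\}.
\]
The $N$ sums obtained as $r$ varies add up to $n\la V_N,\fR_n(\xi_n)\ra$. Hence some $r=r(n)$ satisfies
\[
\frac1n\log P^\omega(E_{n,r})\ge\frac Nn\log\kappa-\frac1N\la V_N,\fR_n(\xi_n)\ra .
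\]

On $E_{n,r}$, inequality \eqref{block} applies to each block. Therefore $|\la F,\fR_n-\fR_n(\xi_n)\ra|\le2\delta+O(N/n)$, and $\fR_n\in G$ for large $n$. Upper semicontinuity of $V_N$ and Lemma \ref{lem-V} now yield
\[
\liminf_{n\to\infty}\frac1n\log P^\omega(\fR_n\in G)\ge-\frac{\la V_N,\mu\ra}N\ge-h(\mu)-\frac{\log M_N}N .
\]
Let $N\to\infty$.
\end{proof}

A stationary version of this construction gives the second assertion of Theorem \ref{thm-main}.

\begin{lemma}[Approximation in entropy]\label{lem-approx}
Assume {\rm(E)}. Every $\mu\in\cK$ is the limit of measures $\mu_j\in\cA$ with $h(\mu_j)\to h(\mu)$.
\end{lemma}

\begin{proof}
Since $h$ is lower semicontinuous, it suffices to find, for each open $G\ni\mu$ and each $\eps>0$, a measure $\bar\nu\in\cA\cap G$ with $h(\bar\nu)\le h(\mu)+2\eps$. Choose $F$ and $\delta$ as in \eqref{nbhd}, and then $N>2\ell/\delta$ with $\log M_N\le\eps N$. By Lemma \ref{lem-V} and the definition of $\cK$, there is $\nu\in\cA$ with
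\[
|\la F,\nu-\mu\ra|<\delta,\qquad\la V_N,\nu\ra\le N(h(\mu)+2\eps).
\]

Sample $\xi$ from $\nu$. Independently for each $j\ge0$, replace its piece between times $jN$ and $(j+1)N$ by $N$ steps of the walk started at $x_{jN}$, conditioned to be similar to that piece. Let $\nu'$ be the law of the resulting point of $\cX$. The environment and the positions $x_{jN}$ are unchanged. Hence $\nu'$ is $S^N$-invariant and $\nu'_\Omega=\nu_\Omega$. The measure
\[
\bar\nu=\frac1N\sum_{r<N}\nu'\circ S^{-r}
\]
is $S$-invariant. It belongs to $\cA$ because translates of $\P$-null sets are null. By \eqref{block} we have $|\la F,\bar\nu-\nu\ra|\le2\delta$, so $\bar\nu\in G$.

Given $\xi$, the law of the first $kN$ new steps is $P^\omega_{kN}$ conditioned on an event of probability $\exp\{-\sum_{j<k}V_N(S^{jN}\xi)\}$. Its relative entropy with respect to $P^\omega_{kN}$ is therefore $\sum_{j<k}V_N(S^{jN}\xi)$. Averaging over $\xi$ and using convexity of relative entropy, we get $H_{kN}(\nu')\le k\la V_N,\nu\ra$. By Lemma \ref{lem-entropy},
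\[
H_{kN}(\bar\nu)\le\frac1N\sum_{r<N}H_{kN}(\nu'\circ S^{-r})\le H_{(k+1)N}(\nu')\le(k+1)\la V_N,\nu\ra .
\]
Dividing by $kN$ and letting $k\to\infty$ gives $h(\bar\nu)\le h(\mu)+2\eps$.
\end{proof}

\section{Upper bound and proof of Theorem \ref{thm-det}}\label{sec-ub}

\begin{lemma}[The upper bound]\label{lem-ub}
Inequality \eqref{ub} holds for every $\omega\in\Omega_0$.
\end{lemma}

\begin{proof}
Let $\phi\in\Phi_N$. Successive conditioning gives $E^\omega\exp\{\sum_{k<n,\,k\equiv r}\phi\circ S^k\}\le1$ for each residue $r$ modulo $N$. By H\"older's inequality,
\begin{equation}\label{holder}
E^\omega\exp\Big\{\frac nN\la\phi,\fR_n\ra\Big\}\le1 .
\end{equation}

Fix a real number $a<\inf_{C\cap\cK^+(\omega)}h$. If $\mu\in C\cap\cK^+(\omega)$, Lemma \ref{lem-entropy} provides $N$ and $\phi\in\Phi_N$ with $\la\phi,\mu\ra>Na$. By \eqref{holder}, $\fR_n$ falls in the neighbourhood $\{\nu:\la\phi,\nu\ra>Na\}$ of $\mu$ with probability at most $e^{-na}$. If $\mu\in C\setminus\cK^+(\omega)$, then some neighbourhood of $\mu$ is disjoint from $\cK_n(\omega)$ for all large $n$, and so has probability zero. Finitely many of these neighbourhoods cover the compact set $C$. Thus the left side of \eqref{ub} is at most $-a$.
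\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-det}]
The two bounds are Lemmas \ref{lem-lb} and \ref{lem-ub}. They give the LDP when $\cK^-(\omega)=\cK^+(\omega)$.

Suppose instead that $\mu\in\cK^+(\omega)\setminus\cK^-(\omega)$. For some $\eps>0$, the open ball of radius $2\eps$ around $\mu$ misses $\cK_n(\omega)$ for infinitely many $n$. The lower bound of an LDP would force its rate function to be infinite on this ball. On the other hand, along another subsequence there are $\xi_n$ with environment $\omega$ and $\fR_n(\xi_n)\to\mu$. The walk follows $\xi_n$ for $n$ steps with probability at least $\kappa^n$. Hence $P^\omega(\|\fR_n-\mu\|\le\eps)\ge\kappa^n$ infinitely often. This contradicts the upper bound for the closed ball of radius $\eps$.
\end{proof}

\section{Equivalence of bounds: proof of Theorem \ref{thm-set}}\label{sec-eq}

Assume (E) and (L) throughout this section. For $K\in\N$ let
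\[
A_K=\{\omega\in\Omega_0:\ D(0,x)+D(x,0)\le K|x|\text{ for all }x\in\cC(\omega)\}.
\]
By (L), these sets increase to $\Omega_0$ up to a null set. In particular, almost surely $D(x,y)<\infty$ for all $x,y\in\cC$. By translation,
\begin{equation}\label{good}
\tau_y\omega\in A_K\quad\Longrightarrow\quad D(x,y)+D(y,x)\le K|x-y|\quad\text{for all }x\in\cC(\omega).
\end{equation}

\subsection{Absolutely continuous invariant measures are attainable}

\begin{lemma}\label{lem-inner}
For $\P_0$-almost every $\omega$, $\cK\subset\cK^-(\omega)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: $\cK^-(\omega)$ is deterministic.} By compactness of $\cX$, the map $\omega\mapsto\dist(\mu,\cK_n(\omega))$ is lower semicontinuous. Hence
\[
\Delta(\omega,\mu)=\limsup_{n\to\infty}\dist(\mu,\cK_n(\omega))
\]
is measurable in $\omega$. It is also $1$-Lipschitz in $\mu$. If $D(0,x)<\infty$, prefixing a fixed open path from $0$ to $x$ shows that $\Delta(\omega,\mu)\le\Delta(\tau_x\omega,\mu)$. So $\Delta(\omega,\mu)$ agrees $\P_0$-almost surely with $\inf_{x\in\cC(\omega)}\Delta(\tau_x\omega,\mu)$. The latter is translation invariant, hence almost surely constant. Using a countable dense set of measures $\mu$, we obtain a closed set $\cK^-$ such that $\cK^-(\omega)=\cK^-$ almost surely.

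\textbf{Step 2: $\cK^-$ is convex.} Let $\mu,\mu'\in\cK^-$ and $\eps>0$. For large $K$ and $n_0$, the event
\[
A=\{\omega\in A_K:\ \dist(\mu',\cK_n(\omega))<\eps\text{ for all }n\ge n_0\}
\]
has positive probability. By the multiparameter ergodic theorem, almost surely the sites $y$ with $\tau_y\omega\in A$ have asymptotic density $\P(A)$ in $nQ$, for every cube $Q$ with rational vertices. Hence every point of $\Lambda_n$ is within distance $o(n)$ of such a site, uniformly over $\Lambda_n$.

Fix a typical $\omega\in\Omega_0$, and build an open path of length $n$ in three pieces. The first has length $\lfloor n/2\rfloor$ and empirical process within $o(1)$ of $\mu$. It ends at some $x\in\cC\cap\Lambda_n$. The second goes from $x$ to a site $y$ with $\tau_y\omega\in A$, and has length $o(n)$ by \eqref{good}. The third uses the remaining $n/2-o(n)$ steps and has empirical process within $\eps$ of $\mu'$. This shows that $\Delta(\omega,(\mu+\mu')/2)\le\eps$. Thus the closed set $\cK^-$ contains midpoints, and is convex.

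\textbf{Step 3: $\cA\subset\cK^-$.} Let $\mu\in\cA$. Birkhoff's theorem, applied to all $F_i$, shows that $\fR_n(\xi)$ converges to some $\mu_\xi$ for $\mu$-almost every $\xi$, and that $\mu=\int\mu_\xi\,\mu(d\xi)$. By definition, $\mu_\xi\in\cK^-(\omega)$, where $\omega$ is the environment of $\xi$. Since $\mu_\Omega\ll\P_0$, Step 1 gives $\mu_\xi\in\cK^-$ for $\mu$-almost every $\xi$. By Step 2 the barycentre $\mu$ lies in $\cK^-$. Taking closures finishes the proof.
\end{proof}

\subsection{Invariant measures built from paths}

\begin{lemma}\label{lem-tower}
Let $A\subset\Omega_0$ have positive probability. For $\omega\in A$, let $\gamma_\omega$ be a measurably chosen open path from $0$, with length $m(\omega)\ge1$ and endpoint $y(\omega)$. Suppose that $\E[m;A]<\infty$, and that $\theta\omega=\tau_{y(\omega)}\omega$ is a measure-preserving transformation of $(A,\P|_A)$. Then $\cA\neq\emptyset$. Moreover, if $F\in\cF_\ell$ satisfies $|F|\le1$ and $\sup_{\nu\in\cA}\la F,\nu\ra\le0$, then
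\[
\E\big[F[\gamma_\omega];A\big]\le\ell\,\P(A).
\]
\end{lemma}

\begin{proof}
Let $\xi(\omega)\in\cX$ have environment $\omega$ and take successively the steps of $\gamma_\omega,\gamma_{\theta\omega},\gamma_{\theta^2\omega},\dots$. Then $S^{m(\omega)}\xi(\omega)=\xi(\theta\omega)$. Define
\[
\nu=\frac1{\E[m;A]}\,\E\Big[\sum_{k<m(\omega)}\delta_{S^k\xi(\omega)};A\Big].
\]
For bounded measurable $g$, telescoping gives
\[
\E[m;A]\,\la g\circ S-g,\nu\ra=\E\big[g(\xi(\theta\omega))-g(\xi(\omega));A\big]=0 .
\]
So $\nu$ is invariant. The environment of $S^k\xi(\omega)$ is a translate of $\omega$, and the union of all translates of a null set is null. Hence $\nu\in\cA$. Finally, \eqref{sums} gives $\E[F[\gamma_\omega];A]\le\E[m;A]\la F,\nu\ra+\ell\,\P(A)$.
\end{proof}

We apply the lemma to induced shifts. Fix $K$ with $\P(A_K)>0$, and fix $u\in\Z^d\setminus\{0\}$. For $\omega\in A_K$, let $r_1<r_2<\cdots$ be the positive integers $r$ with $\tau_{ru}\omega\in A_K$. The induced map $\sigma\omega=\tau_{r_1u}\omega$ is defined almost everywhere on $A_K$ and preserves $\P|_{A_K}$. Kac's lemma gives $\E[r_1;A_K]\le1$. None of this requires $\tau_u$ to be ergodic. Since $r_j=\sum_{i<j}r_1\circ\sigma^i$, the ratio $r_j/j$ converges almost surely to a limit in $[1,\infty)$. Consequently, almost surely on $A_K$,
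\begin{equation}\label{returns}
r_{j+1}/r_j\to1,\qquad D(0,r_ju)+D(r_ju,0)\le K|u|r_j,
\end{equation}
and the last bound is integrable. Taking for $\gamma_\omega$ a shortest open path from $0$ to $r_1u$ shows that $\cA\ne\emptyset$.

\subsection{No other measure is attainable}

\begin{lemma}\label{lem-outer}
For $\P_0$-almost every $\omega$, $\cK^+(\omega)\subset\cK$.
\end{lemma}

\begin{proof}
Fix $i$, and put $c_i=\sup_{\nu\in\cA}\la F_i,\nu\ra$ and $F=(F_i-c_i)/2$. Then $F\in\cF_\ell$ for some $\ell$, $|F|\le1$, and $\sup_{\nu\in\cA}\la F,\nu\ra=0$. For $x,y\in\cC$ define
\[
T(x,y)=\sup\{F[\gamma]:\ \gamma\text{ is an open path from $x$ to $y$}\}.
\]
We will show that, $\P_0$-almost surely,
\begin{equation}\label{claim}
\limsup_{|x|\to\infty,\ x\in\cC}\frac{T(0,x)}{|x|}\le0 .
\end{equation}

\textbf{Step 1: Loops.} Fix a nonempty word of steps with sum zero. Let $A$ be the event that it defines an open path $\gamma$ from $0$ with $F[\gamma]>\ell$. If $\P(A)>0$, then Lemma \ref{lem-tower}, with $\theta$ the identity, gives a contradiction. By countability and stationarity, almost surely every open loop satisfies $F[\gamma]\le\ell$.

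Now close up any open path from $x$ to $y$ by a shortest open path from $y$ to $x$. Using \eqref{sums}, we obtain for all $x,y,z\in\cC$
\begin{equation}\label{T}
-D(x,y)\le T(x,y)\le D(y,x)+2\ell,\qquad T(x,z)\ge T(x,y)+T(y,z)-\ell .
\end{equation}

\textbf{Step 2: Rational directions.} Fix $K$ and $u$ as above, and put $T_j=T(0,r_ju)-\ell$ on $A_K$. By \eqref{returns} and \eqref{T},
\[
T_{j+k}\ge T_j+T_k\circ\sigma^j,\qquad|T_j|\le K|u|r_j+\ell .
\]
By Kingman's theorem, $T_j/j$ converges almost surely and in $L^1$ to a $\sigma$-invariant function $T_\infty$. Suppose that $A=\{\omega\in A_K:T_\infty>0\}$ has positive probability.

For $j,M\in\N$, let $\gamma_\omega$ maximize $F[\gamma]$ among the finitely many open paths from $0$ to $r_ju$ of length at most $D(0,r_ju)+M$. Break ties by a fixed ordering of words. The length of $\gamma_\omega$ is integrable by \eqref{returns}. Lemma \ref{lem-tower} with $\theta=\sigma^j$ therefore gives $\E[F[\gamma_\omega];A]\le\ell\,\P(A)$. As $M\to\infty$, $F[\gamma_\omega]$ increases to $T(0,r_ju)$, and it is bounded below by the integrable function $-D(0,r_ju)$. Thus $\E[T_j;A]\le0$ for every $j$. It follows that $\E[T_\infty;A]\le0$, a contradiction. Hence, almost surely on $A_K$,
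\begin{equation}\label{rays}
\limsup_{j\to\infty}\frac{T(0,r_ju)}{r_j}\le0 .
\end{equation}

\textbf{Step 3: All directions.} Fix $\omega\in A_K$ for which \eqref{T} holds, and for which \eqref{returns} and \eqref{rays} hold for all $u$. Let $v_n\in\cC$ satisfy $|v_n|\to\infty$. Passing to a subsequence, assume that $v_n/|v_n|\to v$. Given $\eps>0$, choose $u\in\Z^d\setminus\{0\}$ with $\big|u/|u|-v\big|<\eps$.

Since $r_{j+1}/r_j\to1$, we can choose $j_n$ such that $y_n=r_{j_n}u$ satisfies $|y_n|/|v_n|\to1$. Then $|y_n-v_n|\le2\eps|v_n|$ for large $n$, and $\tau_{y_n}\omega\in A_K$. By \eqref{T}, \eqref{good} and \eqref{rays},
\[
T(0,v_n)\le T(0,y_n)+D(v_n,y_n)+\ell\le o(|v_n|)+2K\eps|v_n| .
\]
As $\eps$ is arbitrary, \eqref{claim} holds almost surely on $A_K$. Taking the union over $K$ proves \eqref{claim}.

\textbf{Step 4: Separation.} Each $T(0,x)$ is finite, so \eqref{claim} and \eqref{sums} give
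\[
\sup_{\nu\in\cK_n(\omega)}\la F,\nu\ra\le\frac1n\Big(\ell+\max_{x\in\cC\cap\Lambda_n}T(0,x)\Big)\le o(1).
\]
Hence, almost surely, every $\mu\in\cK^+(\omega)$ satisfies $\la F_i,\mu\ra\le c_i$ for all $i$. By density and scaling, $\la g,\mu\ra\le\sup_{\nu\in\cK}\la g,\nu\ra$ for all $g\in C(\cX)$. Since $\cK$ is closed and convex, the Hahn--Banach theorem gives $\mu\in\cK$.
\end{proof}

Lemmas \ref{lem-inner} and \ref{lem-outer} prove Theorem \ref{thm-set}.

\section{Proofs of Theorem \ref{thm-main}, Corollary \ref{cor-levels}, Proposition \ref{prop-tail} and Theorem \ref{thm-sharp}}\label{sec-final}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Theorems \ref{thm-det} and \ref{thm-set} give the two bounds. The function $I$ is convex and lower semicontinuous by Lemma \ref{lem-entropy}, because $\cK$ is closed and convex. The last assertion is Lemma \ref{lem-approx}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-levels}]
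Part (a) follows from Varadhan's lemma and Lemma \ref{lem-approx}. The two LDPs in (b) and (c) follow from the contraction principle. It remains to identify $I_2$, which is convex and lower semicontinuous.

Let $\nu\in\cM_1^\star$. The stationary Markov chain with step kernel $\nu(e|\omega)$ defines a measure $\mu\in\cA$ with $\Pi\mu=\nu$. The chain rule for entropy gives $H_N(\mu)=N\fI(\nu)$. Thus $I_2\le\fI$, and so $I_2\le\fI^{\star\star}$.

For the converse, let $\mu^0=\int P^\omega\,\mathbb Q(d\omega)$, where $d\mathbb Q/d\P_0$ is proportional to the degree of the origin. The measure $\mathbb Q$ is reversible for the environment seen from the simple random walk. So $\mu^0\in\cA$ and $H_1(\mu^0)=0$. For $\mu\in\cA$ and $0<t<1$, the measure $\mu^t=t\mu+(1-t)\mu^0$ satisfies $\Pi\mu^t\in\cM_1^\star$ and
\[
\fI(\Pi\mu^t)=H_1(\mu^t)\le tH_1(\mu)\le h(\mu).
\]
Letting $t\to1$ gives $\fI^{\star\star}(\Pi\mu)\le h(\mu)$, by lower semicontinuity of $\fI^{\star\star}$. Lemma \ref{lem-approx} extends this inequality to all $\mu\in\cK$. Hence $\fI^{\star\star}\le I_2$.
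\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-tail}]
Let $\vartheta=\P(\Omega_0)$, and let $n\ge8$ run over the powers of two. Let $s_n$ be the sum of the probabilities in \eqref{tail} over $n<|x|\le2n$. Then $\sum_ns_n/n<\infty$.

Call $y\in\cC$ \emph{$n$-bad} if at least $\vartheta n^d/3$ sites $x\in\cC$ with $n<|x-y|\le2n$ satisfy $D(y,x)>2\rho n$. By Markov's inequality, a given site is $n$-bad with probability at most $3s_n/(\vartheta n^d)$. By Markov's inequality again, $\Lambda_{n/4}$ contains at least $n/8$ such sites with probability at most $24s_n/(\vartheta n)$. Hence, almost surely, for all large $n$ it contains fewer than $n/8$ of them. By the ergodic theorem, for all large $n$ the shell $\{5n/4<|x|\le7n/4\}$ also contains more than $\vartheta n^d$ sites of $\cC$.

Take such an $n$. Every site of $\cC\cap\Lambda_{n/8}$ lies in an infinite cluster, so it starts a self-avoiding open path of length $n/8$. This path stays in $\Lambda_{n/4}$ and must contain a site that is not $n$-bad. Now let $y,y'\in\cC\cap\Lambda_{n/4}$ be two sites that are not $n$-bad. Every $x$ in the shell satisfies $n<|x-y|\le2n$, and likewise for $y'$. So some site of the shell is within chemical distance $2\rho n$ of both. Thus any two sites of $\cC\cap\Lambda_{n/8}$ are within chemical distance $(4\rho+1/4)n$. This implies (L).
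\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
We insert long dead-end corridors into $\Z^d$ at sparse scales. Below, $C$ denotes constants that depend only on $d$.

\textbf{Step 1: The construction.} Choose powers of two $1=L_0<L_1<\cdots$ such that $R_k=2^{-k}L_k$ satisfies
\[
R_k\ge2^{k+2}L_{k-1},\qquad\psi(R_k)\ge2^k\qquad(k\ge1).
\]
Let $U_k$ be uniform on $(\Z/L_k\Z)^d$, coupled so that $U_k\equiv U_{k-1}\pmod{L_{k-1}}$. The sequence $U=(U_k)$ is Haar distributed on a compact abelian group in which $\Z^d$ is dense. Its law is therefore invariant and ergodic under translations.

An \emph{entrance of type $k\ge1$} is a site
\[
y\equiv U_k+\tfrac14L_ke_1+\tfrac12L_ke_2\pmod{L_k}.
\]
Its \emph{corridor} is the set $\{y+je_1:1\le j\le L_k/4\}$, and the \emph{corridor edges} are those of the straight path from $y$ to $y+(L_k/4)e_1$. Close every edge that has an endpoint in a corridor and is not a corridor edge. Open all other edges. The configuration is a translation-covariant function of $U$, so its law is invariant and ergodic.

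Call a line parallel to $e_1$ \emph{occupied} if it contains a corridor, and \emph{free} otherwise. For $j<k$ we have $L_k/2\equiv0\pmod{L_j}$. So the second coordinates of corridors of types $j$ and $k$ differ by at least $L_j/2\ge8$. Hence an occupied line carries only one type, and distinct occupied lines are at distance at least $8$. It follows that:
\begin{itemize}
\item each corridor is a dead end, attached to the rest of the graph at its entrance;
\item every site outside the corridors has degree at least $2d-1\ge3$;
\item all edges along a free line are open.
\end{itemize}

A \emph{$k$-plane} is a hyperplane $\{x\cdot e_1=s\}$ with $s\equiv U_k\cdot e_1\pmod{L_k}$. It meets no corridor of type at most $k$. Let $r\ge1$. Suppose that $x,x'\in\Lambda_r$ lie in no corridor of type greater than $k$, and that some $k$-plane with $|s|\le r$ contains no corridor site of $\Lambda_{r+1}$. Then
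\begin{equation}\label{route}
D(x,x')\le C(r+L_k).
\end{equation}
To see this, start from each of the two points. Leave the corridor if necessary, step by $e_2$ onto a free line if necessary, and follow that line to the plane. Then join the two arrival points within the plane, inside $\Lambda_{r+1}$.

A corridor of type $j$ meets $\Lambda_{2R_j}$ with probability at most $(4R_j+1)/L_j\le5\cdot2^{-j}$. By the Borel--Cantelli lemma, almost surely, for all large $k$,
\begin{equation}\label{clear}
\text{no corridor of type greater than $k$ meets }\Lambda_{2R_{k+1}}.
\end{equation}

\textbf{Step 2: Proof of (a) and (b).} By \eqref{route} and \eqref{clear} with $r=L_k$ and $k\to\infty$, the open graph is connected. Let $k$ be large and $R_k<|x|\le R_{k+1}$. Taking $r=\max(|x|,L_k)$ gives
\[
D(0,x)\le C(|x|+L_k)\le C(1+2^k)|x|\le2C\psi(|x|)|x| .
\]
This proves (a).

Let $d\ge3$. Put $L(x)=L_k$ if $x$ lies in a corridor of type $k$, and $L(x)=0$ if it lies in no corridor. Within a hyperplane orthogonal to $e_1$, which has dimension at least two, each occupied line can be bypassed with at most two extra steps. To join $0$ to $x\ne0$, move both points onto free lines, travel along one of these lines, and finish within such a hyperplane. This gives $D(0,x)\le C(|x|+L(0)+L(x))$. Since $\P(L(0)=L_k)=L_k^{1-d}/4$,
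\[
\P(D(0,x)>3C|x|)\le2\,\P(L(0)>|x|)\le|x|^{1-d}.
\]
This proves (b).

\textbf{Step 3: Times at which the corridors do not help.} Fix a typical $\omega$, and suppose that $X_n/n$ satisfies an LDP with rate function $J$. Let $\eta\in(0,1/8)$ be rational, and let $n=R_{k+1}$ with $k$ large. Then $L_k=o(n)$.

Consider an open path of length $n$ from $0$ with $x_n\cdot e_1>(1-\eta)n$. At most $\eta n$ of its steps differ from $e_1$. By \eqref{clear}, it meets only corridors of length at most $L_k$. Since corridors are dead ends, the number of its steps $e_1$ along corridor edges exceeds the number of its steps $-e_1$ along corridor edges by at most $L_k$. So at most $2\eta n+L_k$ steps use corridor edges. Every other step starts outside the corridors and has probability at most $1/3$.

The number of such paths is at most $\sum_{i\le\eta n}\binom ni(2d)^i\le e^{c(\eta)n}$, where $c(\eta)\to0$ as $\eta\to0$. The lower bound of the LDP for the open half-space $\{v\cdot e_1>1-\eta\}$ gives
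\[
-J(e_1)\le\liminf_{n\to\infty}\frac1n\log P^\omega\big(X_n\cdot e_1>(1-\eta)n\big)\le c(\eta)-(1-2\eta)\log3 .
\]
Hence $J(e_1)\ge\log3$.

\textbf{Step 4: Times at which they do.} Let $E_k$ be the event that some entrance $y$ of type $k$ satisfies $y\cdot e_1\ge\eta L_k$ and $|y|\le2\eta L_k$. Given $U_1,\dots,U_{k-1}$, the entrances of type $k$ form a uniformly chosen coset of $L_k\Z^d$ within a coset of $L_{k-1}\Z^d$. Since $L_k/L_{k-1}\to\infty$, the conditional probability of $E_k$ is at least $\eta^d$ for large $k$. By L\'evy's conditional Borel--Cantelli lemma, $E_k$ occurs infinitely often almost surely. We may assume that this holds in $\omega$ for every rational $\eta\in(0,1/8)$.

Take a large $k$ for which $E_k$ occurs. The sites in corridors of type $k$ have first coordinate in $(\eta L_k,L_k/2]+L_k\Z$, and this set misses $[-L_{k-1},L_{k-1}]$. Together with \eqref{clear}, this allows us to apply \eqref{route} to $0$ and $y$, with $k-1$ in place of $k$ and $r=2\eta L_k$. We obtain $D(0,y)\le C\eta L_k$.

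Put $n=D(0,y)+L_k/4$. With probability at least $(2d)^{-D(0,y)-1}2^{-L_k/4}$, the walk follows a shortest path to $y$ and then runs straight to the end of its corridor. In that case $|X_n/n-e_1|\le C\eta$. The upper bound of the LDP therefore gives
\[
\inf\{J(v):\ |v-e_1|\le C\eta\}\le\log2+C\eta .
\]
Letting $\eta\to0$ and using lower semicontinuity, we find $J(e_1)\le\log2$. This contradicts Step 3. An LDP for $\mathfrak L_n$ or $\fR_n$ would contract to one for $X_n/n$, so (c) is proved.
\end{proof}

\end{document}
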